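\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\erf}{erf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title{Reflected Brownian motion in a wedge:\\ closed-form absorption probability at the vertex\\ and differential classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

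\begin{document}
\maketitle

\begin{abstract}
We compute the probability that an obliquely reflected Brownian motion with drift ever reaches the vertex of a wedge, for every opening $\beta\in(0,2\pi)$, all reflection angles $\delta,\eps$, every drift and every starting point. The answer is a finite sum of exponential terms plus a single integral of double sine functions. The integral carries the factor $\sin(\pi\alpha)$, where $\alpha=(\delta+\eps-\pi)/\beta$, so the sum-of-exponential formula of Flin and Franceschi is the case where it drops out. For convex wedges we then give necessary and sufficient conditions for the Laplace transform to be rational, algebraic, D-finite or D-algebraic, which answers a question of these authors. The conditions involve the direction of the drift as well as $\alpha$. The proofs combine the Sommerfeld--Malyuzhinets method with a martingale argument.
\end{abstract}

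\section{Introduction}

\paragraph{Context}
When the reflection on the edges of a wedge pushes towards the vertex, a reflected Brownian motion may hit the vertex. Without drift this event has probability $0$ or $1$, by a theorem of Varadhan and Williams \cite{VW}. With a drift, its probability is in general a non-trivial function of the starting point. Lakner, Liu and Reed \cite{LLR} constructed the absorbed process and studied this function qualitatively.

Formulas have been obtained when the wedge is convex, the drift lies inside it, and the parameter $\alpha$ below is at least $1$. In that range, Ernst, Franceschi and Huang \cite{EFH} expressed the Laplace transform through a Cauchy integral. Flin and Franceschi \cite{FF} found the probability itself when $\alpha$ is an integer, and showed that only then can it be a sum of exponentials. They also gave sufficient conditions for the Laplace transform to lie in each class of the hierarchy
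\begin{equation}\label{hier}
\text{rational}\subset\text{algebraic}\subset\text{D-finite}\subset\text{D-algebraic},
\end{equation}
and left open the search for necessary and sufficient ones. Here D-finite (resp.\ D-algebraic) means that the function satisfies, in each variable, a non-trivial linear (resp.\ polynomial) differential equation with polynomial coefficients. This article finds the probability itself for all parameters and settles the classification.

\paragraph{Key parameters and main results}
Identify the plane with $\CC$ and let $C:=\{re^{it}:r\ge0,\ 0\le t\le\beta\}$, with $\beta\in(0,2\pi)$. Let $Z$ be a standard Brownian motion with drift $\mu$ in $C$, reflected along $R_0:=e^{i\delta}$ on the edge $t=0$ and along $R_\beta:=e^{i(\beta-\eps)}$ on the edge $t=\beta$, where $\delta,\eps\in(0,\pi)$. It is stopped at the hitting time $T$ of the vertex. Put
\[
f(z):=\mathbb P_z(T<\infty),\qquad g:=1-f,\qquad \alpha:=\frac{\delta+\eps-\pi}{\beta}.
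\]
For $\mu=0$ and $z\ne0$, one has $f(z)=1$ if $\alpha>0$ and $f(z)=0$ if $\alpha\le0$ \cite[Theorem 2.2]{VW}. By Girsanov's theorem the second statement holds for any drift. \emph{We therefore assume throughout that $\alpha>0$ and, by scaling, that $|\mu|=1$.}

The vectors $-R_0$ and $-R_\beta$ have arguments $\theta_-:=\delta-\pi<0$ and $\theta_+:=\beta+\pi-\eps>\beta$. Let
\[
\Theta:=\{\theta\in(\theta_-,\theta_+):e^{i\theta}=\mu\}.
\]
Since $\theta_+-\theta_-=\pi+(1-\alpha)\beta$, this set has at most one element if $\beta\le\pi$, and at most two in general. For $\theta\in\Theta$ we use the parameters of \cite{BEFHR},
\[
\alpha_1:=\frac{2\eps+\theta-\beta-\pi}{\beta},\qquad
\alpha_2:=\frac{2\delta-\theta-\pi}{\beta},\qquad \alpha_1+\alpha_2=2\alpha-1 .
\]

Our first result, Theorem~\ref{thm:main}, determines $f$ in all cases. If $\Theta=\emptyset$ then $f\equiv1$. If $\Theta=\{\theta\}$, it takes the following form (Theorem~\ref{thm:soe}) for all but finitely many directions $t$:
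\begin{equation}\label{intro}
f(re^{it})=1-\sum_{|p-t|<\pi}\kappa_p\,e^{r(\cos(t-p)-\cos(t-\theta))}
+\frac{\sin\pi\alpha}{\pi}\int_\R e^{-r(\cosh y+\cos(t-\theta))}D(t+iy)\dd y .
\end{equation}
The sum is finite, the $\kappa_p$ are explicit constants (affine functions of the starting point in resonant cases), and $D$ is an explicit product of trigonometric and double sine functions. If $\Theta$ has two elements, $g$ is an explicit combination of the two corresponding solutions.

When $\Theta=\{\theta\}$, the Laplace transforms of $g$ have integral-free expressions (Theorem~\ref{thm:laplace}). Our second result, Theorem~\ref{thm:class}, places them in \eqref{hier}. Write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$,
\[
\LL:=\Z+\tfrac\pi\beta\Z,\qquad \LL^-:=\Z-\tfrac\pi\beta\N_0 ,
\]
and for $E\subset\R$ let $\mathsf C(E)$ be the condition ``$\alpha\in E$ or $\{\alpha_1,\alpha_2\}\subset E$''. The conditions in the following table are necessary and sufficient.
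\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|}\hline
&\text{rational}&\text{algebraic}&\text{D-finite}&\text{D-algebraic}\\\hline
\beta/\pi\notin\Q&\alpha\in\N&\mathsf C(\Z)&\mathsf C(\LL^-)&\mathsf C(\LL)\\\hline
\beta/\pi\in\Q&\alpha\in\N&\mathsf C(\LL)&\mathsf C(\LL)&\text{always}\\\hline
\end{array}
\end{equation}
In particular the sufficient conditions of \cite{FF} for the last three classes are not necessary, and the class can change when only the drift is changed (Example~\ref{ex}).

\paragraph{Plan and strategy of proof}
We construct a candidate for $g$ and verify it, so no regularity of $g$ is needed in advance. Section~\ref{sec:prelim} proves the verification criterion and recalls the double sine function. In Section~\ref{sec:somm} the candidate is built as a contour integral of exponential solutions, and \eqref{intro} follows by moving the contour. Section~\ref{sec:laplace} computes the Laplace transforms and reads their nature from their zeros and poles.

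\paragraph{Related literature and perspectives}
The contour integral is Sommerfeld's \cite{So}. Turning boundary conditions into difference equations for its amplitude is the idea of Malyuzhinets \cite{Ma}, who used it for diffraction by a wedge; see \cite{KM} for links between diffraction and the analytic method for quadrant walks. Double gamma functions play a comparable role in Kuznetsov's work on stable processes \cite{Ku}.

The model for table \eqref{table} is the classification by Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel \cite{BEFHR} for the stationary distribution of the recurrent process. The two angle conditions, and the use of a difference equation to prove transcendence, come from that paper. For $\alpha>1$ and $0<\theta<\beta$, Harrison's duality \cite{Ha} relates $g$ to a stationary distribution with parameters $(2-\alpha,1-\alpha_2,1-\alpha_1)$, so in that range the table could presumably also be derived from \cite{BEFHR}. Our proof uses neither result, and it also covers $0<\alpha\le1$ and drifts outside the wedge. For $\alpha<1$ and $\beta<\pi$, the condition $\Theta\neq\emptyset$ is the transience criterion of Hobson and Rogers \cite{HR}. Sums of exponentials in the recurrent case are due to Dieker and Moriarty \cite{DM}, and \cite{Fr} is a recent survey.

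We do not treat the law of $T$, nor the differential classification for the non-convex wedges in which $\Theta$ has two elements.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The absorbed process}
The process stopped at $T$ exists and is unique in law; see \cite[Theorem 2.1]{VW} and, with drift, \cite{LLR}. It is a continuous Markov process, and for $s<T$
\[
Z_s=z+B_s+\mu s+R_0L^0_s+R_\beta L^\beta_s ,
\]
where $B$ is a planar Brownian motion and $L^0,L^\beta$ are continuous, non-decreasing, and grow only on the corresponding edges. Let $\cG:=\frac12\Delta+\mu\cdot\nabla$. We call $F$ \emph{admissible} if it is continuous on $C$, of class $\mathcal C^2$ on $C\setminus\{0\}$, and satisfies $\partial_{R_0}F=0$ and $\partial_{R_\beta}F=0$ on the respective edges. For such $F$, It\^o's formula shows that $F(Z_s)-\int_0^s\cG F(Z_u)\dd u$ is a martingale up to the exit time of any annulus centred at $0$. We shall let the inner radius tend to $0$ without further comment.

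\paragraph{Absorption or escape}
We use the harmonic function of \cite{VW},
\[
\Phi(re^{it}):=r^\alpha\sin\gamma(t),\qquad \gamma(t):=\delta-\alpha t\in[\pi-\eps,\delta].
\]
It is comparable to $r^\alpha$, and its derivative in the direction $e^{iv}$ is
\begin{equation}\label{dPhi}
\partial_{e^{iv}}\Phi=\alpha r^{\alpha-1}\sin(\gamma(t)+t-v).
\end{equation}
Hence $\Phi$ is admissible and $|\nabla\Phi|=\alpha r^{\alpha-1}$. Define the compact set
\[
J:=\{t\in[0,\beta]:|t-\theta|\le\max(\delta,\eps)\text{ for some }\theta\in\Theta\}.
\]
For $\alpha\ge1$ and a drift inside the wedge, part (i) below is in \cite{EFH}.

\begin{lemma}[Escape]\label{lem:escape}
Almost surely on $\{T=\infty\}$: (i) $|Z_s|\to\infty$; (ii) $\arg Z_s\in J$ for arbitrarily large $s$. In particular $T<\infty$ almost surely if $\Theta=\emptyset$.
\end{lemma}

\begin{proof}
(i) Let $h:=\Phi^\lambda$ with $0<\lambda<\min(1,2/\alpha)$. For some $c,c'>0$,
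\[
\cG h=\lambda\Phi^{\lambda-2}\Big(\tfrac{\lambda-1}2|\nabla\Phi|^2+\Phi\,\mu\cdot\nabla\Phi\Big)\le-c\,r^{\alpha\lambda-2}+c'r^{\alpha\lambda-1},
\]
which tends to $-\infty$ as $r\to0$. Given $r_0>0$, choose $r_1>r_0$ with $\min_{|w|=r_1}\Phi>\max_{|z|\le r_0}\Phi$. The function $\Psi:=e^{-Mh}$ is admissible, and $\cG\Psi=M\Psi(\frac M2|\nabla h|^2-\cG h)$. As $\nabla h$ does not vanish, for large $M$ this is bounded below by a positive constant on $\{0<r\le r_1\}$. So the exit time from this set has finite mean, and $\Psi(z)\le f(z)+\max_{|w|=r_1}\Psi$. Thus $\inf_{|z|\le r_0}f>0$. By the Markov property and L\'evy's zero--one law, $f(Z_s)\to0$ on $\{T=\infty\}$, which gives (i).

(ii) Suppose $\alpha\ge1$, so that $\theta_+\le\delta$ and $\beta-\theta_-\le\eps$. If $\Theta\ne\emptyset$ then $J=[0,\beta]$ and there is nothing to prove. If $\Theta=\emptyset$, then $\mu$ is not interior to the convex cone $\{re^{it}:\theta_-\le t\le\theta_+\}$. Take a non-zero linear form $\ell$ which is non-negative on this cone and has $\ell(\mu)\le0$. Then $\ell(R_0)\le0$, $\ell(R_\beta)\le0$, and $\ell(z)\ge c|z|$ on $C$ for some $c>0$. So $\ell(Z)$ is a non-negative supermartingale, the path of $Z$ is bounded, and $T<\infty$ by (i).

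Suppose $\alpha<1$. Then $\gamma(t)+t$ increases from $\theta_-+\pi$ to $\theta_+$. If $\mu\cdot\nabla\Phi>0$ at $re^{it}$, then by \eqref{dPhi} the drift has an argument $\theta$ with $\gamma(t)+t-\pi<\theta<\gamma(t)+t$. This gives $\theta\in\Theta$ and $-\eps<\theta-t<\delta$, so $t\in J$. Consequently, from any integer time until the next visit of $\arg Z$ to $J$, the process $\Phi(Z)$ is a non-negative local supermartingale, and has bounded paths. By (i), that visit must occur on $\{T=\infty\}$.
\end{proof}

\paragraph{Partial differential equation}
The escape probability can now be recognised as follows.

\begin{proposition}[Verification]\label{prop:verif}
Let $F$ be bounded and admissible, with $\cG F=0$ on $C\setminus\{0\}$ and $F(0)=0$. If $F(re^{it})\to1$ as $r\to\infty$, uniformly in $t\in J$, then $F=g$.
\end{proposition}

\begin{proof}
The bounded martingale $F(Z_s)$ converges almost surely. Its limit is $0$ on $\{T<\infty\}$, and is $1$ on $\{T=\infty\}$ by Lemma~\ref{lem:escape}. Take expectations.
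\end{proof}

\paragraph{The double sine function}
For $|\Re x|<\pi+\beta$ set
\[
S(x):=\exp\left(-\int_0^\infty\Big(\frac{\sinh xw}{2\sinh\beta w\,\sinh\pi w}-\frac{x}{2\pi\beta w}\Big)\frac{\dd w}{w}\right).
\]
This centred double sine function is Ruijsenaars' hyperbolic gamma function $G(2\beta,2\pi;ix)$. It is positive on $(-\pi-\beta,\pi+\beta)$ and satisfies $S(-x)=1/S(x)$. Let
\[
\Lambda:=2\beta\N_0+2\pi\N_0,\qquad \nu(\eta):=\#\{(j,k)\in\N_0^2:2\beta j+2\pi k=\eta\}.
\]
We use three facts from \cite[Section III A]{Ru}, also collected in \cite[Appendix A]{HRu}.
\begin{itemize}
\item[(S1)] $S$ is meromorphic on $\CC$, with $S(x+\beta)=2\cos(\frac x2)S(x-\beta)$ and $S(x+\pi)=2\cos(\frac{\pi x}{2\beta})S(x-\pi)$.
\item[(S2)] Its zeros are the points $\pi+\beta+\eta$, $\eta\in\Lambda$, with multiplicity $\nu(\eta)$. Its poles are their opposites.
\item[(S3)] $S(x)e^{ix^2/(8\beta)}$ tends to a non-zero constant as $\Im x\to+\infty$, uniformly for bounded $\Re x$.
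\end{itemize}
For real $c$ define
\[
V_c(x):=\frac{S(x-c)}{S(x+c)} .
\]
This function is even and real on $\R$, and its poles lie in $\pm(\pi+\beta-c+\Lambda)$. By (S1) and (S3),
\begin{gather}
V_c(x\pm\beta)=2\cos\Big(\frac{x\mp c}2\Big)V_{c+\beta}(x),\qquad
V_c(x\pm\pi)=2\cos\Big(\frac{\pi(x\mp c)}{2\beta}\Big)V_{c+\pi}(x),\label{shift}\\
V_c(x)\sim e^{icx/(2\beta)}\quad\text{as }\Im x\to+\infty,\text{ uniformly for bounded }\Re x.\label{Vasym}
\end{gather}

\section{Sommerfeld integrals and absorption probability}\label{sec:somm}

\subsection{Construction of a solution}

\paragraph{Heuristic of the method}
Fix $\theta\in\Theta$. For $\om\in\CC$, the function
\[
E_\om(re^{it}):=\exp\big(r(\cos(\om-t)-\cos(\theta-t))\big)
\]
is the exponential of a linear form. It satisfies
\begin{equation}\label{dE}
\cG E_\om=0,\qquad \partial_{e^{iv}}E_\om=(\cos(\om-v)-\cos(\theta-v))E_\om .
\end{equation}
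We integrate $E_\om$ against an amplitude $A(\om)$ over a contour symmetric about $t$. Each boundary condition then asks that a certain multiple of $A$ be even. The decay of $A$ makes the integral vanish at the vertex, and a pole at $\theta$ produces the constant $E_\theta=1$ at infinity.

\paragraph{The amplitude}
Put $a:=\alpha_2\beta=2\delta-\theta-\pi$ and $b:=\alpha_1\beta=2\eps+\theta-\beta-\pi$, so that $a+b=(2\alpha-1)\beta$. Define
\begin{equation}\label{A}
U(\om):=V_a(\om-\beta)V_b(\om),\qquad N:=U(\theta),\qquad
A(\om):=\frac{U(\om)}{2N\sin\frac{\om-\theta}2}.
\end{equation}
Exchanging the edges replaces $(t,\theta,\delta,\eps)$ by $(\beta-t,\beta-\theta,\eps,\delta)$. It swaps $a$ and $b$ and turns $A(\om)$ into $-A(\beta-\om)$.

\begin{lemma}[Properties of the amplitude]\label{lem:A}
\begin{enumerate}
\item[(i)] $0<N<\infty$, so $A$ has a simple pole at $\theta$ with residue $1$.
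\item[(ii)] The poles of $U$ lie in the four sets
\[
2\theta_--\theta-\Lambda,\qquad \theta-2\theta_+-\Lambda,\qquad 2\theta_+-\theta+\Lambda,\qquad \theta+2\beta-2\theta_-+\Lambda .
\]
Every point $p$ of these sets satisfies $|p-t|>|\theta-t|$ for all $t\in[0,\beta]$.
\item[(iii)] $A(\bar\om)=\overline{A(\om)}$, and $A(\om)\sim N^{-1}e^{i(\alpha\om-\delta)}$ as $\Im\om\to+\infty$, uniformly for bounded $\Re\om$.
\item[(iv)] The functions $(\cos(\om-\delta)-\cos(\theta-\delta))A(\om)$ and $(\cos(\om+\eps)-\cos(\theta-\beta+\eps))A(\beta+\om)$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The four arguments of $S$ in $U(\theta)$ are
\[
2(\theta-\delta)+\pi-\beta,\qquad 2\delta-\pi-\beta,\qquad \pi+\beta-2\eps,\qquad 2(\theta+\eps)-\pi-\beta .
\]
As $\alpha>0$, we have $-\eps<\theta_-<\theta<\theta_+<\beta+\delta$, so all four lie in $(-\pi-\beta,\pi+\beta)$.

(ii) The list comes from the location of the poles of $V_c$. In the first two sets $p<\theta$ and $(p+\theta)/2<0$. In the last two, $p>\theta$ and $(p+\theta)/2>\beta$.

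(iii) Use \eqref{Vasym}, the equivalent $2\sin\frac{\om-\theta}2\sim ie^{-i(\om-\theta)/2}$, and $(a+\theta)/2=\delta-\pi/2$.

(iv) The two prefactors equal $2\sin\frac{\om-\theta}2\cos\frac{\om-a}2$ and $-2\sin\frac{\beta+\om-\theta}2\cos\frac{\om+b}2$. By \eqref{shift}, the two functions are therefore
\[
N^{-1}(\cos\om+\cos a)V_{a+\beta}(\om)V_b(\om)\quad\text{and}\quad -N^{-1}(\cos\om+\cos b)V_a(\om)V_{b+\beta}(\om).\qedhere
\]
\end{proof}

The second identity in \eqref{shift} gives
\begin{equation}\label{Api}
A(\om\pm\pi)=\pm2\sin\frac{\pi(\om\mp a)}{2\beta}\,\cos\frac{\pi(\om\mp b)}{2\beta}\cdot
\frac{V_{a+\pi}(\om-\beta)V_{b+\pi}(\om)}{N\cos\frac{\om-\theta}2}.
\end{equation}

\paragraph{The integral}
Let $\cL_+$ be the polygonal path $\pi+i\infty\to\pi+i\to-\pi+i\to-\pi+i\infty$. Let $\cL_-$ be its image under $\om\mapsto-\om$, with the induced orientation, and $\cL:=\cL_+\cup\cL_-$. Even functions have integral zero over $\cL$. Set $H_\theta(0):=0$ and, for $z=re^{it}\in C\setminus\{0\}$,
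\begin{equation}\label{H}
H_\theta(z):=\frac1{2\pi i}\int_{t+\cL}E_\om(z)A(\om)\dd\om .
\end{equation}
The contributions of $\cL_+$ and $\cL_-$ are complex conjugates, so $H_\theta$ is real. We have
\begin{equation}\label{modE}
|E_{u+iy}(z)|=\exp\big(r(\cos(u-t)\cosh y-\cos(\theta-t))\big),
\end{equation}
and the poles of $A$ are real. So the vertical parts of the contour may be moved to any abscissas $u_\pm$ with $|u_\pm-(t\pm\pi)|<\pi/2$. If $u_\pm$ are not poles, the residue theorem on the rectangle with corners $u_-\pm i$, $u_+\pm i$ gives
\begin{equation}\label{lines}
\begin{split}
H_\theta(z)={}&\sum_{u_-<p<u_+}\Res_{\om=p}\big(E_\om(z)A(\om)\big)\\
&+\frac1{2\pi}\int_\R\big(E_{u_-+iy}(z)A(u_-+iy)-E_{u_++iy}(z)A(u_++iy)\big)\dd y .
\end{split}
\end{equation}

\begin{proposition}[Equation and behaviour at the vertex]\label{prop:H}
The function $H_\theta$ is admissible and $\cG H_\theta=0$. Uniformly in $t$,
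\begin{equation}\label{vertex}
H_\theta(re^{it})\sim\frac{2^{1-\alpha}}{N\,\Gamma(\alpha+1)}\,r^\alpha\sin(\delta-\alpha t)\qquad(r\to0).
\end{equation}
Its derivatives of order $k$ are $O(r^{\alpha-k})$ at the vertex and grow at most exponentially at infinity.
\end{proposition}

\begin{proof}
For $t$ near $t_0$ we may use the fixed contour $t_0+\cL$ and differentiate under the integral, by \eqref{modE}. So $H_\theta$ is smooth on $C\setminus\{0\}$, its derivatives grow at most exponentially, and $\cG H_\theta=0$. For $t=0$, the function $E_\om(z)$ is even in $\om$. By \eqref{dE} and Lemma~\ref{lem:A}(iv), $\partial_{R_0}H_\theta$ is then the integral over $\cL$ of an even function, and vanishes. For $t=\beta$ the same argument applies after replacing $\om$ by $\beta+\om$.

For $r<2$, raise $\cL_+$ by $i\log(2/r)$. This gives
\[
H_\theta(z)=2e^{-r\cos(\theta-t)}\,\Re\,\frac1{2\pi i}\int_{\cL_+}\exp\Big(e^{-i\om}+\frac{r^2}4e^{i\om}\Big)A\Big(t+\om+i\log\frac2r\Big)\dd\om .
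\]
Hankel's formula, in the variable $e^{-i\om}$, reads $\frac1{2\pi i}\int_{\cL_+}\exp(e^{-i\om}+i\alpha\om)\dd\om=i/\Gamma(\alpha+1)$. Lemma~\ref{lem:A}(iii) and dominated convergence now yield \eqref{vertex}, and in particular continuity at $0$. A derivative of order $k$ multiplies $A$ by a trigonometric polynomial of degree $k$, which costs a factor $O(r^{-k})$ in the same computation.
\end{proof}

Write $\langle x\rangle:=\sin(\pi x/\beta)$. When $\theta+\pi<\beta$, respectively $\theta-\pi>0$, define
\begin{equation}\label{m}
m_+(\theta):=1-\frac{\sin(\pi\alpha)\langle\theta+\pi\rangle}{\langle\delta\rangle\langle\theta+\eps\rangle},\qquad
m_-(\theta):=1-\frac{\sin(\pi\alpha)\langle\theta-\pi\rangle}{\langle\eps\rangle\langle\theta-\delta\rangle}.
\end{equation}

\begin{proposition}[Behaviour at infinity]\label{prop:inf}
The function $H_\theta$ is bounded on $C$. As $r\to\infty$,
\[
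H_\theta(re^{it})\to\begin{cases}1&\text{if }|t-\theta|<\pi,\\ m_\pm(\theta)&\text{if }\pm(t-\theta)>\pi,\end{cases}
\]
uniformly on compact subsets of these ranges of $t\in[0,\beta]$. When defined, $m_\pm(\theta)\in(0,1)$.
\end{proposition}

\begin{proof}
By compactness it suffices to work for $t$ near a given $t_0\in[0,\beta]$. Note that $|t_0-\theta|<\pi+\beta<3\pi$.

Suppose $|t_0-\theta|\neq\pi$. Let $\theta'\in\{\theta,\theta\pm2\pi\}$ satisfy $|\theta'-t_0|<\pi$. Apply \eqref{lines} with $u_\pm=t_0\pm(\pi-\eta)$, where $\eta>0$ is so small that $u_-<\theta'<u_+$ and $u_\pm$ are not poles. Then $\cos(u_\pm-t_0)<\min(0,\cos(\theta-t_0))$, and $A$ is integrable on both lines. By \eqref{modE} the integral is exponentially small in $r$, uniformly for $t$ near $t_0$. A pole $p$ of $U$ in $(u_-,u_+)$ satisfies $|\theta-t_0|<|p-t_0|<\pi$, so its contribution is exponentially small as well. Finally $U$ is regular at $\theta'$, by Lemma~\ref{lem:A}(ii), and $E_{\theta'}=1$. Hence $H_\theta\to\Res_{\theta'}A$, which is $1$ if $\theta'=\theta$.

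If $\theta+\pi<\beta$, then $0<\pi-\eps<\delta<\theta+\pi<\beta$. So $\alpha<1$, and $\theta+\eps$ and $\theta+\pi-\delta$ lie in $(0,\beta)$. By \eqref{Api},
\[
\Res_{\theta+2\pi}A=\lim_{\om\to\theta+\pi}\frac{A(\om+\pi)}{A(\om-\pi)}
=\frac{\langle\theta+\pi-\delta\rangle\langle\pi-\eps\rangle}{\langle\delta\rangle\langle\theta+\eps\rangle}>0 .
\]
The denominator minus the numerator equals $\sin(\pi\alpha)\langle\theta+\pi\rangle>0$. So this residue is $m_+(\theta)$ and lies in $(0,1)$. The statements on $m_-(\theta)$ follow by exchanging the edges.

It remains to prove boundedness when $|t_0-\theta|=\pi$. By Lemma~\ref{lem:A}(ii), $U$ is regular near $[t_0-\pi,t_0+\pi]$. There $A$ has at most simple poles, at the points $t_0\pm\pi\in\theta+2\pi\Z$, with real residues. For $t\ne t_0$ near $t_0$, take $u_\pm=t\pm\pi$ in \eqref{lines}. The residue term is bounded, and $E_{t\pm\pi+iy}(z)\in(0,1]$. Taking real parts, it is enough to bound $\int_\R|\Re A(t\pm\pi+iy)|\dd y$ uniformly in $t$. This follows from Lemma~\ref{lem:A}(iii) and from $\int_\R|\Re\frac1{d+iy}|\dd y=\pi$ for real $d\neq0$. The bound extends to $t=t_0$ by continuity.
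\end{proof}

\subsection{Explicit expression for the absorption probability}

\begin{theorem}[Absorption probability, all parameters]\label{thm:main}
Let $\beta\in(0,2\pi)$, $\alpha>0$ and $|\mu|=1$, and let $H_\theta$ be given by \eqref{A} and \eqref{H}.
\begin{enumerate}
\item[(i)] If $\Theta=\emptyset$, then $\mathbb P_z(T<\infty)=1$.
\item[(ii)] If $\Theta=\{\theta\}$, then $\mathbb P_z(T<\infty)=1-H_\theta(z)$.
\item[(iii)] If $\Theta=\{\theta,\theta+2\pi\}$, then, with $m_+=m_+(\theta)$ and $m_-=m_-(\theta+2\pi)$,
\[
\mathbb P_z(T<\infty)=1-\frac{(1-m_-)H_\theta(z)+(1-m_+)H_{\theta+2\pi}(z)}{1-m_+m_-}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is in Lemma~\ref{lem:escape}. In case (ii), $J$ is a compact subset of $\{|t-\theta|<\pi\}$. Propositions~\ref{prop:H} and~\ref{prop:inf} show that Proposition~\ref{prop:verif} applies to $H_\theta$.

In case (iii) we have $\delta<\theta+\pi<\beta-\eps$, so $m_\pm$ are defined and $m_+m_-<1$. The set $J$ is the union of a compact subset of $(\theta-\pi,\theta+\pi)$ and one of $(\theta+\pi,\theta+3\pi)$. The pair $(H_\theta,H_{\theta+2\pi})$ tends to $(1,m_-)$ on the first and to $(m_+,1)$ on the second. The fraction in the statement thus tends to $1$ on both, and Proposition~\ref{prop:verif} applies to it.
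\end{proof}

In case (ii), \eqref{vertex} is therefore the asymptotics of the escape probability at the vertex, with its constant. Proposition~\ref{prop:inf} also shows a behaviour that cannot occur for $\alpha\ge1$: in the directions $t>\theta+\pi$, the absorption probability tends at infinity to the elementary constant $1-m_+(\theta)\in(0,1)$.

\begin{theorem}[Exponentials plus one integral]\label{thm:soe}
Let $\Theta=\{\theta\}$, and assume that $t\pm\pi$ are not poles of $A$. Then \eqref{intro} holds for $r>0$, where $p$ runs over the poles of $A$ and
\[
\kappa_p=\Res_{\om=p}\frac{E_\om(z)A(\om)}{E_p(z)},\qquad
D(\om)=\frac{\sin(\pi\om/\beta)\,V_{a+\pi}(\om-\beta)\,V_{b+\pi}(\om)}{N\cos\frac{\om-\theta}2}.
\]
The poles involved are at most double. At a simple pole $\kappa_p=\Res_pA$, and at a double pole $\kappa_p$ is affine in $z$.
\end{theorem}

\begin{proof}
We have
\[
\sum_\pm\sin\frac{\pi(\om\pm a)}{2\beta}\cos\frac{\pi(\om\pm b)}{2\beta}
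=\sin\frac{\pi\om}\beta\,\cos\frac{\pi(a+b)}{2\beta}=\sin\frac{\pi\om}\beta\,\sin\pi\alpha .
\]
So \eqref{Api} gives $A(\om-\pi)-A(\om+\pi)=-2\sin(\pi\alpha)D(\om)$. Insert this in \eqref{lines} with $u_\pm=t\pm\pi$ to obtain \eqref{intro}.

Let $p$ be a pole of $U$ with $|p-t|<\pi$. Then $|\theta-t|<|p-t|$, so $p\notin\theta+2\pi\Z$. In Lemma~\ref{lem:A}(ii) the first two sets are negative and the last two lie beyond $\beta$. Hence $p$ belongs to at most two of them, and the corresponding $\eta\in\Lambda$ satisfy $\eta<\pi$, so that $\nu(\eta)=1$. Thus $p$ is at most double.
\end{proof}

The next statement recovers the sum-of-exponential theorem of \cite{FF}. It extends it from $\theta\in(0,\beta)$ to $\theta\in(\theta_-,\theta_+)$ and gives the coefficients as products.

\begin{corollary}[Integer $\alpha$]
Let $\Theta=\{\theta\}$. Then $f$ is a finite sum of exponentials with polynomial coefficients if and only if $\alpha\in\N$. In that case let $p_1,\dots,p_{2\alpha-1}$ be the numbers $2\theta_--\theta-2j\beta$ for $0\le j<\alpha$ and $\theta-2\theta_+-2j\beta$ for $0\le j<\alpha-1$. If they are distinct modulo $2\pi$, then
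\[
f(z)=\sum_{k=1}^{2\alpha-1}E_{p_k}(z)\prod_{l\ne k}\frac{\sin\frac{\theta-p_l}2}{\sin\frac{p_k-p_l}2}.
\]
\end{corollary}

\begin{proof}
Such a sum is analytic at the vertex, which forces $\alpha\in\N$ by \eqref{vertex}. Conversely let $\alpha\in\N$. Applying (S1) to $S(\om-\beta-a)/S(\om+b)$ and to $S(\om-b)/S(\om-\beta+a)$ shows that $U$ is a constant multiple of $\prod_k1/\sin\frac{\om-p_k}2$. So $A$ is $2\pi$-periodic, the integral in \eqref{intro} disappears, and the sum runs over the poles of $A$ modulo $2\pi$. No $p_k$ is congruent to $\theta$, since $N<\infty$. Computing the residues gives the formula.
\end{proof}

\section{Laplace transforms and differential properties}\label{sec:laplace}

In this section $\Theta=\{\theta\}$. For a convex wedge this only excludes the case $g\equiv0$.

\paragraph{Explicit expression for the Laplace transforms}
Let
\[
\varphi_1(y):=\int_0^\infty g(ve^{i\beta})e^{-yv}\dd v,\qquad \varphi_2(x):=\int_0^\infty g(u)e^{-xu}\dd u,
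\]
and, if $\beta<\pi$, let $\varphi(x,y):=\iint_{\R_+^2}g(u+ve^{i\beta})e^{-xu-yv}\dd u\dd v$. Up to scaling these are the transforms of \cite{EFH,FF}. The bounds of Proposition~\ref{prop:H} allow us to integrate $\cG g=0$ by parts for large $x$ and $y$. This gives, in our range of parameters, the functional equation of \cite{EFH}:
\begin{equation}\label{kernel}
K(x,y)\varphi(x,y)=k_1(x,y)\varphi_1(y)+k_2(x,y)\varphi_2(x),
\end{equation}
where
\begin{gather*}
K=x^2-2xy\cos\beta+y^2+2\sin\beta\,\big(x\sin(\beta-\theta)+y\sin\theta\big),\\
k_1=x-\frac{\sin(\beta+\eps)}{\sin\eps}y+2\sin\beta\sin(\beta-\theta),\qquad
k_2=y-\frac{\sin(\beta+\delta)}{\sin\delta}x+2\sin\beta\sin\theta .
\end{gather*}

\begin{theorem}[Laplace transforms]\label{thm:laplace}
Let $W:=V_{a+\beta}V_b$ and $\widetilde W:=V_aV_{b+\beta}$. Then
\[
\varphi_2(x)=\frac{W(\om)}{x\,W(\theta)}\ \text{ for }x=\cos\om-\cos\theta,\qquad
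\varphi_1(y)=\frac{\widetilde W(\om)}{y\,\widetilde W(\beta-\theta)}\ \text{ for }y=\cos\om-\cos(\beta-\theta).
\]
These identities hold for $\om\in i(1,\infty)$ and give the analytic continuations of $\varphi_1$ and $\varphi_2$.
\end{theorem}

\begin{proof}
On $\cL$ we have $\Re\cos w\le\cosh1<\cos\om$. By Fubini's theorem,
\[
\varphi_2(x)=\frac1{2\pi i}\int_{\cL}\frac{A(w)\dd w}{\cos\om-\cos w}
=\frac1{2\pi i}\int_{\cL_+}\frac{A(w)-A(-w)}{\cos\om-\cos w}\dd w=\frac{A(-\om)-A(\om)}{\sin\om},
\]
because $\cL_+$ runs clockwise around a half-strip in which the only pole is $w=\om$. By \eqref{shift}, $U(\om)=2\cos(\frac{\om+a}2)W(\om)$, and in particular $N=2\cos(\frac{\theta+a}2)W(\theta)$. Since $W$ is even and $x=-2\sin\frac{\om+\theta}2\sin\frac{\om-\theta}2$,
\[
A(-\om)-A(\om)=-\frac{W(\om)}N\left(\frac{\cos\frac{\om-a}2}{\sin\frac{\om+\theta}2}+\frac{\cos\frac{\om+a}2}{\sin\frac{\om-\theta}2}\right)
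=\frac{W(\om)}N\cdot\frac{2\sin\om\,\cos\frac{\theta+a}2}{x}.
\]
This proves the first formula. The second follows by exchanging the edges.
\end{proof}

\paragraph{A criterion for transcendence}
The following lemma is an instance of the classical argument of H\"older and Ostrowski; see \cite{HS} for its Galois-theoretic form. We include the short proof. Let $\mathbb K:=\CC(e^{i\om})$.

\begin{lemma}[Residues along orbits]\label{lem:holder}
Assume $\beta/\pi\notin\Q$. Let $L$ be meromorphic on $\CC$ with $L(\om+2\beta)-L(\om)=\rho(\om)$, where $\rho\in\mathbb K$ has only simple poles. Suppose that $L,L',\dots,L^{(n)}$ are algebraically dependent over $\mathbb K$. Then, for each coset $O$ of $2\beta\Z+2\pi\Z$, the residues of $\rho$ at the points of $O$, taken modulo $2\pi$, add up to zero.
\end{lemma}

\begin{proof}
For $P\in\mathbb K[Y_0,\dots,Y_n]$, let $P^*$ be obtained by shifting $\om$ by $2\beta$ in the coefficients and then replacing each $Y_k$ by $Y_k+\rho^{(k)}$. If $P$ vanishes at $(L,\dots,L^{(n)})$, so does $P^*$. Choose such a $P\ne0$, monic and with least leading monomial for the graded lexicographic order. It is not constant. The leading terms of $P^*$ and $P$ agree, so $P^*=P$ by minimality.

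The map $*$ commutes with each $\partial/\partial Y_k$. Hence a suitable partial derivative of $P$ is a polynomial $\sum_k\lambda_kY_k+h$ of degree exactly one which is fixed by $*$. The $\lambda_k$ then have periods $2\pi$ and $2\beta$, so they are constants, and
\[
\sum_k\lambda_k\rho^{(k)}(\om)=h(\om)-h(\om+2\beta).
\]
Let $k$ be the largest index with $\lambda_k\ne0$. Add the coefficients of $(\om-p)^{-k-1}$ over $p\in O$ modulo $2\pi$. The right side gives $0$, and the left side gives $(-1)^kk!\,\lambda_k\sum_p\Res_p\rho$.
\end{proof}

\paragraph{Classification}
We can now prove the second main result.

\begin{theorem}[Nature of the Laplace transforms]\label{thm:class}
Let $\alpha>0$ and $\Theta=\{\theta\}$. Each of $\varphi_1$, $\varphi_2$ and, when $\beta<\pi$, $\varphi$ is rational, algebraic, D-finite or D-algebraic if and only if the corresponding condition in \eqref{table} holds.
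\end{theorem}

\begin{proof}
It is enough to treat $\varphi_2$. Indeed, the table is symmetric in $\alpha_1,\alpha_2$, which takes care of $\varphi_1$. By \eqref{kernel}, $\varphi$ lies in any class containing $\varphi_1$ and $\varphi_2$. Conversely, fixing a generic $y$ in \eqref{kernel} shows that $\varphi_2$ lies in any class containing $\varphi$.

By Theorem~\ref{thm:laplace} we must therefore classify $W$ as a function of $X=\cos\om$. Note that $\frac{\mathrm d}{\mathrm dX}=-\frac1{\sin\om}\frac{\mathrm d}{\mathrm d\om}$. Put $c_1:=\alpha_1\beta$, $c_2:=(\alpha_2+1)\beta$ and $d:=(c_2-c_1)/2$. Since $c_1+c_2=2\alpha\beta$, the four double sine factors of $W$ can be paired in two ways:
\begin{equation}\label{pair}
W(\om)=V_{c_1}(\om)V_{c_2}(\om)=V_{\alpha\beta}(\om+d)V_{\alpha\beta}(\om-d).
\end{equation}
For $E\in\{\Z,\LL^-,\LL\}$ we also have
\begin{equation}\label{match}
\mathsf C(E)\iff c_i+c_{\sigma(i)}\in2\beta E\ \ (i=1,2)\ \text{ for some permutation $\sigma$ of }\{1,2\}.
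\end{equation}
Finally, by (S2), for large real $\eta$ the order of $W$ at $\pi+\beta+\eta$ is
\begin{equation}\label{ord}
\sum_{i=1,2}\big(\nu(\eta-c_i)-\nu(\eta+c_i)\big).
\end{equation}

\emph{Step 1: the conditions $\mathsf C(E)$ are sufficient.} Let $m,n\in\Z$. By (S1), $V_{m\beta+n\pi}(\om)$ is a product of $|m|$ factors $(2\cos\frac{\om+\mathrm{const}}2)^{-\operatorname{sgn}m}$ and $|n|$ factors $(2\cos\frac{\pi(\om+\mathrm{const})}{2\beta})^{-\operatorname{sgn}n}$. Let $\xi:=e^{i\om/2}$ and $\zeta:=e^{i\pi\om/(2\beta)}$. By \eqref{pair}, $W$ belongs to $\CC(\xi)$ under $\mathsf C(\Z)$, to $\CC(\xi)[\zeta,\zeta^{-1}]$ under $\mathsf C(\LL^-)$, and to $\CC(\xi,\zeta)$ under $\mathsf C(\LL)$. As functions of $X$, $\xi$ is algebraic, and the powers of $\zeta$ are D-finite because their logarithmic derivatives are algebraic. So $W$ is respectively algebraic, D-finite and D-algebraic. If $\beta/\pi\in\Q$ then $\zeta$ is algebraic, and so is $W$ under $\mathsf C(\LL)$.

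\emph{Step 2: rationality.} By \eqref{Vasym}, $W\sim(2X)^{-\alpha}$ as $X\to+\infty$, so rationality forces $\alpha\in\N$. If $\alpha\in\N$, then $1/W$ is a product of $2\alpha$ factors $2\cos\frac{\om+\mathrm{const}}2$. It is thus an even element of $\mathbb K$, hence rational in $X$.

\emph{Step 3: necessary conditions for D-finiteness and algebraicity when $\beta/\pi\notin\Q$.} Suppose $W$ is D-finite in $X$. As a function of $\om$, it then solves on $\CC$ a linear differential equation whose coefficients are trigonometric polynomials. Its poles are zeros of the leading coefficient, so they occupy finitely many classes modulo $2\pi$.

Let $M:=2\beta\Z+2\pi\N_0=-2\beta\LL^-$. For fixed $\eta$ and all large $j$ we have $\nu(\eta+2\beta j)=\mathbf 1_M(\eta)$. The points $\eta+2\beta j$ are distinct modulo $2\pi$, so \eqref{ord} gives
\begin{equation}\label{dom}
\mathbf 1_{c_1+M}+\mathbf 1_{c_2+M}\ge\mathbf 1_{-c_1+M}+\mathbf 1_{-c_2+M}\quad\text{on }\R .
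\end{equation}
In particular each $-c_i$ lies in some $c_j+M$. We claim that $-c_i\in c_{\sigma(i)}+M$ for a permutation $\sigma$. Otherwise $-c_1$ and $-c_2$ lie in the same set $c_j+M$, and neither lies in the other set. Their difference then belongs to $M-M=M\cup(-M)$, say $-c_1\in-c_2+M$. At the point $-c_1$, inequality \eqref{dom} reads $1\ge2$, which is absurd. By \eqref{match}, $\mathsf C(\LL^-)$ holds.

If $W$ is algebraic, then $1/W$ is D-finite too, so \eqref{dom} is an equality. Subtract from it its translate by $2\pi$, using $\mathbf 1_M-\mathbf 1_{2\pi+M}=\mathbf 1_{2\beta\Z}$. We find that the multisets $\{c_1,c_2\}$ and $\{-c_1,-c_2\}$ agree modulo $2\beta\Z$. This is $\mathsf C(\Z)$.

\emph{Step 4: the same when $\beta/\pi=P/Q$, with $P,Q$ coprime positive integers.} Suppose $W$ is D-finite. All the translates $W(\cdot+2\pi k)$ solve the same linear equation. Non-zero elements of a finite-dimensional space of meromorphic functions have only finitely many possible orders at a given point. So, for each $\eta$, the order of $W$ at $\pi+\beta+\eta+2\pi k$ is bounded in $k$.

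A large integer $n$ has $n/(PQ)+O(1)$ representations $Pj+Qj'$ with $j,j'\in\N_0$, and $2\beta\LL=\frac{2\pi}Q\Z$. Hence $\nu(\eta+2\pi k)=\frac kP\mathbf 1_{2\beta\LL}(\eta)+O(1)$ as $k\to\infty$. By \eqref{ord}, the multisets $\{c_1,c_2\}$ and $\{-c_1,-c_2\}$ must agree modulo $2\beta\LL$. This is $\mathsf C(\LL)$.

\emph{Step 5: D-algebraicity.} Let $L(\om):=(W'/W)(\om-\beta)$. By \eqref{shift},
\[
L(\om+2\beta)-L(\om)=\rho(\om):=\frac12\sum_{i=1,2}\Big(\tan\frac{\om+c_i}2-\tan\frac{\om-c_i}2\Big)\in\mathbb K .
\]
Modulo $2\pi$, the terms of $\rho$ have simple poles, with residue $1$ at $\pi+c_i$ and $-1$ at $\pi-c_i$.

Suppose that $\beta/\pi\notin\Q$ and that $W$ is D-algebraic in $X$. Then $W$ and its derivatives in $\om$ generate a field of finite transcendence degree over $\mathbb K$. As $\mathbb K$ is invariant under translations, Lemma~\ref{lem:holder} applies to $L$. It shows that $\{c_1,c_2\}$ and $\{-c_1,-c_2\}$ agree modulo $2\beta\LL$, which is $\mathsf C(\LL)$.

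Suppose that $\beta/\pi=P/Q$. Then $L(\om+2\pi P)-L(\om)=\tilde\rho(\om):=\sum_{j=0}^{Q-1}\rho(\om+2\beta j)$. So $L(\om)-\om\tilde\rho(\om)/(2\pi P)$ is a meromorphic function of $e^{i\om/P}\in\CC^*$. By \eqref{Vasym} and Cauchy's estimates it is $O(|\om|)$ at both ends of a period strip. Its singularities at $0$ and $\infty$ are therefore removable, and it is rational in $e^{i\om/P}$. It follows that the field $\CC(\om,e^{i\om/P},W)$, which contains $X$, is stable under $\mathrm d/\mathrm dX$. Its transcendence degree is finite, so $W$ is D-algebraic.
\end{proof}

\begin{example}[An algebraic case with $\alpha=3/2$]\label{ex}
Let $0<\theta<\beta\le\pi/2$, $\delta=(\pi+\beta+\theta)/2$ and $\eps=(\pi+2\beta-\theta)/2$. Then $\alpha_1=\alpha_2=1$ and $\alpha=3/2$. Theorem~\ref{thm:laplace} gives
\[
\varphi_2(x)=\frac1x\cdot\frac{\cos\theta+\cos\beta}{x+\cos\theta+\cos\beta}\,\sqrt{\frac{1+\cos\theta}{x+1+\cos\theta}} .
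\]
Here $U(\om)=1/(4\cos\frac\om2\cos\frac{\om-\beta}2)$, so $A$ is a linear combination of the three functions $1/(2\sin\frac{\om-p}2)$ with $p\in\{\theta,\pi,\beta-\pi\}$. For such an amplitude, \eqref{H} is Sommerfeld's half-plane integral and equals $E_p\erf(\sqrt{2r}\cos\frac{t-p}2)$, as one checks by dividing by $E_p$ and differentiating in $r$. Hence
\[
g=\erf\Big(\sqrt{2r}\cos\tfrac{t-\theta}2\Big)
-\frac{\cos\frac{\beta-\theta}2}{\sin\frac\beta2}\,E_\pi\erf\Big(\sqrt{2r}\sin\tfrac t2\Big)
-\frac{\cos\frac\theta2}{\sin\frac\beta2}\,E_{\beta-\pi}\erf\Big(\sqrt{2r}\sin\tfrac{\beta-t}2\Big).
\]
If $\beta/\pi\notin\Q$ then $\alpha\notin\LL$, so none of the sufficient conditions of \cite{FF} holds. If we then keep $\beta,\delta,\eps$ fixed and rotate the drift inside the wedge, Theorem~\ref{thm:class} shows that $\varphi_2$ is not even D-algebraic, except for countably many directions.
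\end{example}

\end{document}
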